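# A short proof of the block theorem for cyclotomic Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyle and Mathas proved that the blocks of the cyclotomic Hecke algebras of type $G(r,1,n)$ are determined by residues. We deduce this from the ordinary branching rule and two short classical lemmas, whose proofs we include. The argument works in every characteristic and uses no earlier case of the theorem.

## 1. Introduction

### Statement

Let $\mathbb F$ be a field, $q\in\mathbb F^\times$ and $Q_1,\dots,Q_r\in\mathbb F$. Let $A_n$ be the algebra generated by $T_1,\dots,T_{n-1}$ and commuting elements $X_1,\dots,X_n$, subject to the braid relations and
$$(T_j-q)(T_j+1)=0,\qquad T_jX_jT_j=qX_{j+1},\qquad T_jX_l=X_lT_j\quad(l\ne j,j+1).$$
The affine Hecke algebra $\widehat H_n$ is obtained by inverting the $X_j$. The cyclotomic Hecke algebra, or Ariki–Koike algebra, is
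$$H_n=A_n/\langle (X_1-Q_1)\cdots(X_1-Q_r)\rangle .$$
It is a quotient of $\widehat H_n$ when all $Q_a\neq0$.

For each $r$-multipartition $\lambda$ of $n$ there is a Specht module $S^\lambda$ of $H_n$. We identify $\lambda$ with its set of nodes. For a node $x$ in component $a$, let $\delta(x)$ be its column number minus its row number. The *residue* of $x$ is $q^{\delta(x)}Q_a$, and an *$i$-node* is a node of residue $i$. The *content* of $\lambda$ is the multiset of its residues. We write it as $\alpha=(\alpha_i)_{i\in\mathbb F}$, where $\alpha_i$ is the number of $i$-nodes.

**Theorem 1** (Lyle–Mathas). *Suppose that $q\ne1$ and all $Q_a\ne0$.*

1. *$S^\lambda$ and $S^\mu$ lie in the same block if and only if $\lambda$ and $\mu$ have the same content.*
2. *If $\mathbb F$ is algebraically closed, two simple $H_n$-modules lie in the same block of $H_n$ if and only if they lie in the same block of $\widehat H_n$.*

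Part 2 is Theorem A of [LM]. We prove Theorem 1 in §§2–4. In §5 we deduce the rest of [LM, Theorem 2.11], which covers $q=1$, zero parameters and cyclotomic $q$-Schur algebras.

### Previous proofs

For symmetric groups the classification is Nakayama's conjecture, proved by Brauer and Robinson. For Hecke algebras with $r=1$ it is due to Dipper–James and James–Mathas. Grojnowski announced the general case in 1999, but Cox found that his argument was incomplete (see [LM, §1]). Brundan [B] proved the analogue for degenerate cyclotomic Hecke algebras. I know of two complete proofs of Theorem 1.

* **Lyle and Mathas [LM]** pass to the cyclotomic $q$-Schur algebra. They apply its Jantzen sum formula [JM] and the Dipper–Mathas Morita equivalence [DM]. They then evaluate the Jantzen coefficients and analyse them on the abacus, using Carter partitions and Fayers' theory of weights and core blocks [F1, F2].
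* **Hu, Mathas, Shi and Webster [HMSW, Corollary 4.7]** obtain it from a stronger result: the centre of $H_n$ consists of the symmetric polynomials in the $X_j$. Their proof uses the Brundan–Kleshchev isomorphism, the cohomology of quiver varieties, Kirwan surjectivity, and the dimension of the centre [HS2].

### What is new

The contribution is the proof, which needs none of those tools. It has two steps.

* Two rules show that adding nodes of one residue produces Specht modules in the same block (Proposition 4).
* These rules connect all multipartitions of a given content (§4). A non-dominant content reduces to a smaller one. For a dominant content, a maximum principle lets us complete any partial diagram one node at a time, and an induction links all the completions.

Several ingredients are borrowed. Lemmas 2 and 3 are due to Kato [Ka] and Grojnowski–Vazirani [GV], and I prove them much as in [Kl, Chapters 4–5]. The $\mathfrak{sl}_2$-action comes from [LLT, A]. Reflecting towards dominant weights is familiar from [CR], and grouping multipartitions that differ only in $i$-nodes from [Lo]. The node-by-node completions are related to the piecewise dominant sequences of [HS1].

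## 2. Standard facts

All modules are finite dimensional. We write $\lambda+x$ and $\lambda-x$ for the result of adding or removing a node, and likewise for sets of nodes. Let $\sim$ be the equivalence relation generated by "$S^\lambda$ and $S^\mu$ have a common composition factor". If $\lambda\sim\mu$, we call them *linked*.

The proof of Theorem 1 quotes only the following facts about Hecke algebras. They hold for all parameters.

**(S1) Bases** [AK]. The elements $T_wX_1^{m_1}\cdots X_n^{m_n}$, with $w\in\mathfrak S_n$ and $m_j\ge0$, form a basis of $A_n$, and symmetric polynomials in the $X_j$ are central (Bernstein). The algebra $H_{n+1}$ is free over $H_n$.

**(S2) Cellularity** [GL, DJM]. The algebra $H_n$ is cellular with cell modules $S^\lambda$, compatibly with change of base ring. Hence $\mathbb F$ is a splitting field and the classes $[S^\lambda]$ span the Grothendieck group. Each $S^\lambda$ lies in one block, and $S^\lambda,S^\mu$ lie in the same block exactly when $\lambda\sim\mu$.

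**(S3) Ordinary branching** [AK; A, §2]. A symmetric polynomial in the $X_j$ acts on $S^\lambda$ by its value at the residues of $\lambda$. In the Grothendieck groups,
$$[\operatorname{Res}S^\lambda]=\sum_{x\text{ removable}}[S^{\lambda-x}],\qquad [\operatorname{Ind}S^\lambda]=\sum_{x\text{ addable}}[S^{\lambda+x}].$$
These are the specializations of the corresponding statements for the generic, semisimple algebra.

By (S2) we may assume that $\mathbb F$ is algebraically closed. A *weight* of an $A_n$-module is a tuple of simultaneous eigenvalues of $X_1,\dots,X_n$. A module has *content* $\alpha$ if all its weights are orderings of the multiset $\alpha$. Since symmetric polynomials are central, every module is the direct sum of its parts of the various contents. By (S3), $S^\lambda$ has the content of $\lambda$. In particular, **linked multipartitions have the same content**.

## 3. Two linking rules

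In §§3–4 assume that $q\ne1$ and all $Q_a\ne0$. Fix $i\in\mathbb F^\times$.

### The $\mathfrak{sl}_2$-action

Let $M$ be an $H_n$-module of content $\alpha$. Let $E_iM$ be the part of $\operatorname{Res}M$ whose content is $\alpha$ with one $i$ removed. This is the generalized $i$-eigenspace of $X_n$, a description that also defines $E_i$ on $A_n$-modules. Let $F_iM$ be the part of $\operatorname{Ind}M$ whose content is $\alpha$ with one $i$ added. Both functors are exact, and (S3) gives
$$E_i[S^\lambda]=\sum_x[S^{\lambda-x}],\qquad F_i[S^\lambda]=\sum_x[S^{\lambda+x}],\tag{1}$$
with sums over the removable and the addable $i$-nodes respectively.

If $\lambda$ has content $\alpha$, its number of addable $i$-nodes minus its number of removable $i$-nodes is
$$d_i(\alpha)=\Lambda_i+\alpha_{qi}+\alpha_{q^{-1}i}-2\alpha_i,\qquad\text{where }\Lambda_i=\#\{a:Q_a=i\}.\tag{2}$$
Indeed, this holds for the empty multipartition. Adding a node turns that node from addable to removable. On each of the two adjacent diagonals, it also either creates an addable node or destroys a removable one.

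The neighbours of an $i$-node have residue $q^{\pm1}i\ne i$. So adding or removing an $i$-node does not affect whether any other $i$-node is addable or removable. By (1), $E_iF_i-F_iE_i$ therefore acts on $[S^\lambda]$ as $d_i(\alpha)$, and high powers of $E_i$ and $F_i$ kill $[S^\lambda]$.

The Specht classes span. Thus the direct sum over $n$ of the rational Grothendieck groups is a sum of finite-dimensional $\mathfrak{sl}_2$-modules, and a module of content $\alpha$ has $\mathfrak{sl}_2$-weight $d_i(\alpha)$. In such a representation $F_i^k$ is injective on each weight space of weight at least $k$. Hence
$$F_i^kD\ne0\quad\text{if } D\ne0\text{ is an $H_n$-module of content }\alpha\text{ and }d_i(\alpha)\ge k.\tag{3}$$

### Two classical lemmas

Let $L_k$ be the $A_k$-module induced from the one-dimensional $\mathbb F[X_1,\dots,X_k]$-module $\mathbb Fv$ on which every $X_j$ acts as $i$. It has basis $\{T_wv\}$. Its only weight is $(i,\dots,i)$, since symmetric polynomials act on it as they do on $v$.

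**Lemma 2** (Kato). *$L_k$ is simple, and it is the only simple $A_k$-module having the weight $(i,\dots,i)$.*

*Proof.* We show by induction on $k$ that every common eigenvector of the $X_j$ is a multiple of $v$. The case $k=1$ is trivial.

Let $B$ be the span of the $T_w$ with $w\in\mathfrak S_{k-1}$. Put $\tau_j=T_{k-1}T_{k-2}\cdots T_j$, with $\tau_k=1$. Each $u\in L_k$ is uniquely $\sum_{j=1}^k b_j\tau_jv$ with $b_j\in B$. The relation $X_{l+1}T_l=T_lX_l+(q-1)X_{l+1}$ gives, for $j<k$,
$$(X_k-i)\tau_jv=(q-1)\,i\,\Big(\tau_{j+1}v+\sum_{l=j+1}^{k-1}T_{l-1}\cdots T_j\,\tau_{l+1}v\Big).$$
Let $j$ be minimal with $b_j\ne0$, and suppose $j<k$. As $X_k$ commutes with $B$, the coefficient of $\tau_{j+1}v$ in $(X_k-i)u$ is $(q-1)i\,b_j\ne0$. So $\ker(X_k-i)=Bv\cong L_{k-1}$, and induction applies.

Every nonzero submodule contains a common eigenvector, hence contains $v$. So $L_k$ is simple. Any simple module having the weight $(i,\dots,i)$ is a quotient of $L_k$. ∎

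**Lemma 3** (Grojnowski–Vazirani). *Let $k\geq1$ and let $N$ be a simple $A_{n-k}$-module. Up to isomorphism, there is at most one simple $A_n$-module $M$ such that $E_i^{k+1}M=0$ and $N$ is a composition factor of $E_i^kM$.*

*Proof.* The space $E_i^kM$ is a module for $A_{n-k}\otimes A_k\subseteq A_n$. By Lemma 2 it has a simple submodule $N'\boxtimes L_k$. No weight of $N'$ ends in $i$, because $E_i^{k+1}M=0$. The module $M$ is a quotient of
$$I=A_n\otimes_{A_{n-k}\otimes A_k}(N'\boxtimes L_k)=\bigoplus_w T_w\otimes(N'\boxtimes L_k),$$
where $w$ runs over the shortest coset representatives for $\mathfrak S_n/(\mathfrak S_{n-k}\times\mathfrak S_k)$.

We have $X_jT_w=T_wX_{w^{-1}(j)}$ modulo terms $T_uf(X)$ with $\ell(u)<\ell(w)$. So the weights of $I$, with multiplicity, are the shuffles of the weights of $N'$ with those of $L_k$. A nontrivial shuffle puts the last entry of a weight of $N'$ among the last $k$ places, and that entry is not $i$. Hence $E_i^kI=1\otimes(N'\boxtimes L_k)$.

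By exactness, $E_i^kM\cong N'\boxtimes L_k$, so $N'\cong N$. Moreover, $E_i^kI$ is simple over $A_{n-k}\otimes A_k$ and generates $I$. So $E_i^k$ kills every proper submodule of $I$, and therefore kills their sum. Thus $I$ has a unique simple quotient, and $N$ determines $M$. ∎

### The rules

**Proposition 4.** *Let $U$ and $V$ be sets of $k\ge1$ addable $i$-nodes of multipartitions $\rho$ and $\sigma$ respectively. Then $\rho+U\sim\sigma+V$ in each of the following cases:*

* **(R1)** *$\rho=\sigma$;*
* **(R2)** *$\rho\sim\sigma$, and their common content $\beta$ satisfies $d_i(\beta)\ge k$.*

*Proof.* (R1) The multipartitions $\rho+U$ and $\rho+V$ have the same number $m$ of removable $i$-nodes. Removing all of them gives the same multipartition $\nu$. For $\lambda=\rho+U$ or $\rho+V$, formula (1) gives
$$E_i^m[S^\lambda]=m!\,[S^\nu],\qquad E_i^{m+1}[S^\lambda]=0.$$
Fix a composition factor $N$ of $S^\nu$. By exactness, $S^\lambda$ has a composition factor $M$ such that $N$ occurs in $E_i^mM$ and $E_i^{m+1}M=0$. By Lemma 3, $M$ is the same for both choices of $\lambda$.

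(R2) Every multipartition in a chain linking $\rho$ to $\sigma$ has content $\beta$, and so has at least $k$ addable $i$-nodes. By (R1) it does not matter which $k$ of them we add. We may therefore assume that $S^\rho$ and $S^\sigma$ have a common composition factor $D$.

By (3), $F_i^kD\ne0$. Any composition factor of $F_i^kD$ occurs in both
$$F_i^k[S^\rho]=k!\sum_{U'}[S^{\rho+U'}]\qquad\text{and}\qquad F_i^k[S^\sigma]=k!\sum_{V'}[S^{\sigma+V'}],$$
where $U'$ and $V'$ run over the sets of $k$ addable $i$-nodes. So $\rho+U'\sim\sigma+V'$ for some $U',V'$, and (R1) finishes the proof. ∎

## 4. Proof of Theorem 1

Call a content $\alpha$ *dominant* if $d_i(\alpha)\ge0$ for all $i\in\mathbb F^\times$. Write $\beta\le\alpha$ if $\beta_i\le\alpha_i$ for all $i$.

**Lemma 5.** *Let $\beta\le\alpha$ be distinct contents of multipartitions, with $\alpha$ dominant. Then there is an $i$ with $\beta_i<\alpha_i$ and $d_i(\beta)>0$.*

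*Proof.* Put $\gamma=\alpha-\beta$. Its maximum is positive, and is attained on a finite nonempty set $P$. For $i\in P$, formula (2) gives
$$d_i(\beta)=d_i(\alpha)+(\gamma_i-\gamma_{qi})+(\gamma_i-\gamma_{q^{-1}i}),$$
a sum of three nonnegative terms. Suppose that it vanishes for every $i\in P$. Then $qP=P$, so summing (2) over $P$ gives
$$0=\sum_{i\in P}d_i(\beta)=\sum_{i\in P}\Lambda_i.$$
But the elements of $P$ are residues $q^sQ_a$, and $qP=P$. So $P$ contains some $Q_a$, a contradiction. ∎

*Proof of Theorem 1(1).* By §2, it remains to show that all multipartitions of $n$ with a given content $\alpha$ are linked. We use induction on $n$.

**Case 1: $\alpha$ is not dominant.** Say $d_i(\alpha)=-k<0$. Multipartitions $\lambda$ and $\mu$ of content $\alpha$ each have at least $k$ removable $i$-nodes. Remove $k$ from each. The results have the same content $\beta$, so they are linked by induction. Since $d_i(\beta)=-k+2k=k$, rule (R2) gives $\lambda\sim\mu$.

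**Case 2: $\alpha$ is dominant.** A *completion* of $\rho$ is a multipartition of content $\alpha$ that contains $\rho$. First observe:

$(*)$ *If $\rho\sim\sigma$ have content $\beta\le\alpha$, then some completion of $\rho$ is linked to some completion of $\sigma$.*

Indeed, if $\beta\ne\alpha$, choose $i$ as in Lemma 5. Since $d_i(\beta)>0$, we can add an $i$-node to each of $\rho$ and $\sigma$. The results are linked by (R2), and their content is still at most $\alpha$. Repeating this proves $(*)$. Taking $\sigma=\rho$ shows that every $\rho$ of content at most $\alpha$ has a completion.

We now prove, by downward induction on $|\rho|$, that *all completions of $\rho$ are linked*. This is trivial if $|\rho|=n$. Otherwise let $\lambda$ and $\mu$ be completions of $\rho$, and choose addable nodes $x,y$ of $\rho$ with $x\in\lambda$ and $y\in\mu$. By induction, $\lambda$ is linked to every completion of $\rho+x$, and $\mu$ to every completion of $\rho+y$.

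* If $x$ and $y$ have different residues, then $\rho+x+y$ has content at most $\alpha$. It therefore has a completion, which is linked to both $\lambda$ and $\mu$.
* If $x$ and $y$ have the same residue, then $\rho+x\sim\rho+y$ by (R1). By $(*)$ these have linked completions.

In either case $\lambda\sim\mu$. Taking $\rho=\varnothing$ finishes the proof. ∎

*Proof of Theorem 1(2).* Blocks are the classes of simple modules under the equivalence relation generated by nonsplit extensions. A nonsplit extension of $H_n$-modules remains nonsplit over $\widehat H_n$, which gives one implication.

Conversely, simple modules in one block of $\widehat H_n$ have the same central character, and hence the same content. If they are $H_n$-modules, they are composition factors of Specht modules of that content. By part 1 they lie in one block of $H_n$. ∎

## 5. Arbitrary parameters and Schur algebras

Now let $q\in\mathbb F^\times$ and the $Q_a\in\mathbb F$ be arbitrary. Let $e$ be the least positive integer with $1+q+\dots+q^{e-1}=0$. If there is none, put $e=\infty$ and read congruence modulo $e$ as equality.

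Call $Q_a$ *singular* if $qQ_a=Q_a$, that is, if $q=1$ or $Q_a=0$. If $c$ is a singular parameter, the $c$-nodes are exactly the nodes in the components $a$ with $Q_a=c$. Call $\lambda$ and $\mu$ *residue equivalent* if:

* **(i)** they have the same content; and
* **(ii)** whenever $Q_a$ is singular and differs from every other $Q_b$, the components $\lambda^{(a)}$ and $\mu^{(a)}$ have the same multiset of values $\delta(x)\bmod e$.

This is the relation of [LM, Definition 2.10], with one small correction. The arXiv version of that definition omits (ii) when $q\ne1$ and exactly one parameter is zero. The condition is needed there: for $r=1$, $H_n$ is the Iwahori–Hecke algebra of $\mathfrak S_n$ whatever the value of $Q_1$.

Let $\mathscr S$ be the cyclotomic $q$-Schur algebra, with Weyl modules $\Delta(\lambda)$. We use these facts from [DJM] and [JM, §2]:

* $\mathscr S=\operatorname{End}_{H_n}(M)$ for a module $M$ having $H_n$ as a direct summand.
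* $\mathscr S$ is cellular, with cell modules $\Delta(\lambda)$.
* The Schur functor, which multiplies by the projection onto the summand $H_n$, sends $\Delta(\lambda)$ to $S^\lambda$.

**Theorem 6** (Lyle–Mathas). *For arbitrary parameters, the following are equivalent:*

* **(a)** *$S^\lambda$ and $S^\mu$ lie in the same block of $H_n$;*
* **(b)** *$\Delta(\lambda)$ and $\Delta(\mu)$ lie in the same block of $\mathscr S$;*
* **(c)** *$\lambda$ and $\mu$ are residue equivalent.*

*Proof.* As before, we may take $\mathbb F$ algebraically closed.

**(c) ⇒ (a).** Choose a discrete valuation ring $\mathcal O$ with residue field $\mathbb F$, and a lift $q'\ne1$ of $q$ of multiplicative order $e$, as follows.

* If $q\ne1$, take $\mathcal O=\mathbb F[[t]]$ and $q'=q$.
* If $q=1$ in characteristic $0$, take $\mathcal O=\mathbb F[[t]]$ and $q'=1+t$.
* If $q=1$ in characteristic $p$, adjoin a primitive $p$-th root of unity $q'$ to the Witt vectors of $\mathbb F$.

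For any nonzero lifts $Q'_a\in\mathcal O$ of the $Q_a$, Theorem 1 applies over the fraction field of $\mathcal O$. Specht modules that share a composition factor over that field also share one over $\mathbb F$, as one sees by reducing a lattice in the common factor. Hence:

$(**)$ *If $\lambda$ and $\mu$ have the same content for some such lifted parameters, then $\lambda\sim\mu$.*

Suppose that $Q_a=Q_b$ is singular, with $a\ne b$. Then $(q')^sQ'_a$ is a lift of $Q_b$ for every $s\in\mathbb Z$. So we can give any chosen node in component $a$ and any chosen node in component $b$ the same lifted residue. By $(**)$, moving a removable node of component $a$ to an addable position in component $b$ preserves the linkage class. It also preserves (i) and (ii).

For each repeated singular parameter $c$, use such moves to gather all the $c$-nodes in one component, and then to transfer them to the first row of another. Do this in the same way for $\lambda$ and $\mu$. By (i), they now agree in every component whose parameter is singular and repeated.

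Finally, choose lifts with $Q'_a=Q_a$ for all nonsingular $Q_a$. Such parameters occur only if $q\ne1$, in which case $\mathbb F\subset\mathcal O$. The nonsingular components together contribute the same lifted residues to $\lambda$ and $\mu$, by (i). So does each unrepeated singular component, by (ii). Now apply $(**)$.

**(a) ⇒ (c).** We may assume that $S^\lambda$ and $S^\mu$ have a common composition factor $D$. Condition (i) holds by §2. Let $c=Q_a$ be singular and unrepeated, and put $m=|\lambda^{(a)}|=|\mu^{(a)}|$.

The defining relations show that the usual intertwiner $\phi_j=T_jX_j-X_jT_j$ satisfies
$$\phi_jX_l=X_{s_j(l)}\phi_j,\qquad \phi_j^2=(qX_j-X_{j+1})(qX_{j+1}-X_j),$$
where $s_j=(j,j+1)$. Take a common eigenvector in $D$ whose weight has entries $z,c$ in places $j,j+1$, with $z\ne c$. As $qc=c$, the element $\phi_j^2$ acts on it as $-q(z-c)^2\ne0$. So exchanging these two entries gives another weight of $D$. Hence some weight of $D$ begins with $m$ copies of $c$.

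Restrict to $H_m$ and take the part whose content is $m$ copies of $c$. This exact functor does not kill $D$. By (S3), it sends $[S^\lambda]$ to a multiple of the Specht class of $(\varnothing,\dots,\lambda^{(a)},\dots,\varnothing)$, and similarly for $\mu$. Restricting further to the Iwahori–Hecke algebra of $\mathfrak S_m$, we find that the ordinary Specht modules of $\lambda^{(a)}$ and $\mu^{(a)}$ share a composition factor.

Their central characters therefore agree, which gives (ii). For $q\ne1$ this is (S3) with $r=1$ and $Q_1=1$. For $q=1$, use that symmetric polynomials in the Jucys–Murphy elements of $\mathbb F\mathfrak S_m$ act on a Specht module by their values at the integers $\delta(x)$ [Mu].

**(a) ⇔ (b).** This is formal, as in [LM, Proposition 2.3]. The Schur functor is exact, and it matches the simple $\mathscr S$-modules that it does not kill with the simple $H_n$-modules. So if two Specht modules share a composition factor, the corresponding Weyl modules do too.

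Conversely, a central idempotent $z$ of $H_n$ acts on $M$ as a central idempotent of $\mathscr S$. The latter acts by the same scalar, $0$ or $1$, on all Weyl modules in one block. Applying the Schur functor, $z$ acts by that scalar on the corresponding Specht modules. ∎

**Remark.** Theorem 2.11 of [LM] also lists the intermediate condition used in that paper's proof: the equivalence relation generated by nonzero Jantzen coefficients $J_{\lambda\nu}$. We have not needed it, but for completeness we recall their formal argument that it agrees with (b).

The sum formula [JM] shows that $\sum_{\nu\lhd\lambda}J_{\lambda\nu}[\Delta(\nu)]$ is the class of a module with the same set of composition factors as $\operatorname{rad}\Delta(\lambda)$. The classes $[\Delta(\nu)]$ are linearly independent, so $J_{\lambda\nu}\ne0$ forces $\Delta(\nu)$ into the block of $\Delta(\lambda)$. Conversely, if the simple head of $\Delta(\mu)$ occurs in $\operatorname{rad}\Delta(\lambda)$, then it occurs in some $\Delta(\nu)$ with $J_{\lambda\nu}\ne0$. Induction on dominance then connects $\lambda$ to $\mu$.

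## References

[A] S. Ariki, *On the decomposition numbers of the Hecke algebra of $G(m,1,n)$*, J. Math. Kyoto Univ. 36 (1996).

[AK] S. Ariki and K. Koike, *A Hecke algebra of $(\mathbb Z/r\mathbb Z)\wr\mathfrak S_n$ and construction of its irreducible representations*, Adv. Math. 106 (1994).

[B] J. Brundan, *Centers of degenerate cyclotomic Hecke algebras and parabolic category $\mathcal O$*, Represent. Theory 12 (2008).

[CR] J. Chuang and R. Rouquier, *Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification*, Ann. of Math. 167 (2008).

[DJM] R. Dipper, G. James and A. Mathas, *Cyclotomic $q$-Schur algebras*, Math. Z. 229 (1998).

[DM] R. Dipper and A. Mathas, *Morita equivalences of Ariki–Koike algebras*, Math. Z. 240 (2002).

[F1] M. Fayers, *Weights of multipartitions and representations of Ariki–Koike algebras*, Adv. Math. 206 (2006).

[F2] M. Fayers, *Core blocks of Ariki–Koike algebras*, J. Algebraic Combin. 26 (2007).

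[GL] J. Graham and G. Lehrer, *Cellular algebras*, Invent. Math. 123 (1996).

[GV] I. Grojnowski and M. Vazirani, *Strong multiplicity one theorems for affine Hecke algebras of type A*, Transform. Groups 6 (2001).

[HMSW] J. Hu, A. Mathas, L. Shi and B. Webster, *The center conjecture for cyclotomic Hecke algebras and cohomology of quiver varieties*, arXiv:2610.25101.

[HS1] J. Hu and L. Shi, *Piecewise dominant sequences and the cocenter of the cyclotomic quiver Hecke algebras*, Math. Z. 303 (2023).

[HS2] J. Hu and L. Shi, *On the cocenter of the cyclotomic Hecke algebra of type $G(r,1,n)$*, arXiv:2211.07069.

[JM] G. James and A. Mathas, *The Jantzen sum formula for cyclotomic $q$-Schur algebras*, Trans. Amer. Math. Soc. 352 (2000).

[Ka] S. Kato, *Irreducibility of principal series representations for Hecke algebras of affine type*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981).

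[Kl] A. Kleshchev, *Linear and Projective Representations of Symmetric Groups*, Cambridge University Press, 2005.

[LLT] A. Lascoux, B. Leclerc and J.-Y. Thibon, *Hecke algebras at roots of unity and crystal bases of quantum affine algebras*, Comm. Math. Phys. 181 (1996).

[LM] S. Lyle and A. Mathas, *Blocks of cyclotomic Hecke algebras*, Adv. Math. 216 (2007); arXiv:math/0607451.

[Lo] I. Losev, *Highest weight $\mathfrak{sl}_2$-categorifications I: crystals*, arXiv:1201.4493.

[Mu] G. E. Murphy, *The idempotents of the symmetric group and Nakayama's conjecture*, J. Algebra 81 (1983).
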